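# A direct proof of the Angeleri Hügel–Sánchez theorem on tilting modules and ring epimorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angeleri Hügel and Sánchez proved that a tilting module $T$ arises from an injective homological ring epimorphism if and only if there is an exact sequence $0\to R\to T_0\to T_1\to0$ with $T_0,T_1\in\operatorname{Add}T$ and $\operatorname{Hom}_R(T_1,T_0)=0$. We give a short, self-contained proof for arbitrary rings and arbitrarily large tilting modules. Perpendicular categories, reflections and the Gabriel–de la Peña theorem are replaced by one elementary fact: a projective module with zero dual is zero.

## 1. Statement and previous work

Rings are unital, modules are right modules, and $\otimes$ means $\otimes_R$. For an $R$-module $X$, let $\operatorname{Gen}X$ be the class of quotients, and $\operatorname{Add}X$ the class of direct summands, of direct sums of copies of $X$. Put
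$$X^\perp=\{M\mid \operatorname{Ext}^1_R(X,M)=0\}.$$

As in [AS, Definitions 2.1], a module $T$ is *tilting* if $\operatorname{Gen}T=T^\perp$. Two tilting modules $T,T'$ are *equivalent* if $T^\perp=T'^\perp$. A ring epimorphism $R\to S$ is *homological* if $\operatorname{Tor}_i^R(S,S)=0$ for all $i>0$. A map $a\colon R\to A$ with $A\in T^\perp$ is a *$T^\perp$-envelope* if every map from $R$ to a module in $T^\perp$ factors through $a$, and every $g\in\operatorname{End}_R(A)$ with $ga=a$ is invertible.

The main theorem of [AS] is the following. It is Theorem 2.10 of the arXiv version, whose numbering we use, and Theorem 3.10 of the journal version.

**Theorem A** (Angeleri Hügel–Sánchez). *Let $R$ be any ring and $T$ a tilting $R$-module. The following are equivalent.*

1. *There is an injective ring epimorphism $\lambda\colon R\to S$ such that $\operatorname{Tor}_1^R(S,S)=0$ and $S\oplus S/R$ is a tilting module equivalent to $T$.*
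2. *There is an exact sequence $0\to R\xrightarrow{a}T_0\to T_1\to0$ with $T_0,T_1\in\operatorname{Add}T$ and $\operatorname{Hom}_R(T_1,T_0)=0$.*

*Moreover, every $a$ as in (2) is a $T^\perp$-envelope, and every $\lambda$ as in (1) is homological with $\operatorname{pd}S_R\le1$.*

We also prove the accompanying existence theorem, which is the tilting statement in [AS, Theorem 2.5].

**Theorem B** (Angeleri Hügel–Sánchez). *Let $R\to S$ be an injective ring epimorphism with $\operatorname{Tor}_1^R(S,S)=0$. Then $S\oplus S/R$ is tilting if and only if $\operatorname{pd}S_R\le1$. In that case its tilting class is $\operatorname{Gen}S_R=(S/R)^\perp$.*

### Previous proofs

The substance of Theorem A is (2)⇒(1). The proof in [AS] has four stages.

- By Colpi, Tonolo and Trlifaj [CTT, Propositions 1.3 and 1.4], the perpendicular category of $T_1$ is reflective and closed under sums, products, kernels and cokernels.
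- By Gabriel and de la Peña [GP, Theorem 1.2], it is the module category of a ring epimorphism $R\to S$. One then identifies $S$ with the reflection of $R$, which is $T_0$.
- By Geigle and Lenzing [GL, Corollary 4.8], the epimorphism is homological.
- Finally, Theorem B is applied. Its proof in [AS] passes through a second perpendicular category, that of $S$, and uses arguments from [AHT].

The implication (1)⇒(2) is deduced from a description of $S$-modules that rests on Schofield's theorem [Sch, Theorem 4.8].

The most economical later route I know is due to Angeleri Hügel, Marks and Vitória. They prove the first stage for partial silting modules [AMV1, Proposition 3.3], and then invoke the theorems of Gabriel–de la Peña and Schofield. They also generalize the construction in Theorem B, using a triangle in the derived category [AMV2, Proposition 1.3]. A related construction of homological epimorphisms in [AKL, §1.7] uses recollements and Keller's theorem on dg algebras. Each of these routes obtains the epimorphism by first constructing a subcategory and then recognizing it as the module category, or derived category, of a ring.

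### What is new

The contribution is a proof of (2)⇒(1) that needs none of the four stages. The ring $S=\operatorname{End}_R(T_0)$ is the same as in [AS], but it can be written down at once. The obstruction to $R\to S$ being an epimorphism is the single module $(S/R)\otimes S$. The tilting hypothesis makes this module projective over $S$, and its dual is $\operatorname{Hom}_R(T_1,T_0)$. Hence it vanishes.

The lemma that gives projectivity also gives $\operatorname{Tor}_1^R(S,S)=0$. Read in the other direction, it gives Theorem B.

We assume only the basic properties of Ext and Tor and the adjunction
$$\operatorname{Hom}_R(X,M)\cong\operatorname{Hom}_S(X\otimes S,M)$$
for a ring homomorphism $R\to S$, an $R$-module $X$ and an $S$-module $M$. The proofs of Theorems A and B rely on no result from the references.

## 2. Tools

We use two standard facts (cf. [St, Chapter XI, §1] and [CT]). For completeness, they are proved in §5.

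**(F1)** A ring homomorphism $\lambda\colon R\to S$ is an epimorphism if and only if $(\operatorname{Coker}\lambda)\otimes S=0$.

**(F2)** A tilting module has projective dimension at most one. If $T'$ is a tilting module equivalent to $T$, then $T'\in\operatorname{Add}T$.

Next, let $0\to R\xrightarrow{a}A\to C\to0$ be any exact sequence. For every module $M$ there is an exact sequence
$$0\to\operatorname{Hom}_R(C,M)\to\operatorname{Hom}_R(A,M)\xrightarrow{\ \varepsilon_M\ }M\to\operatorname{Ext}^1_R(C,M)\to\operatorname{Ext}^1_R(A,M)\to0,\tag{$*$}$$
where $\varepsilon_M(f)=f(a(1))$. If $M\in C^\perp$, then $M\in A^\perp$, and $\varepsilon_M$ is onto, so $M\in\operatorname{Gen}A$. Thus
$$(A\oplus C)^\perp=C^\perp\subseteq\operatorname{Gen}A=\operatorname{Gen}(A\oplus C).\tag{$**$}$$

The last tool is an elementary change-of-rings statement, for which I claim no novelty. The same splitting argument appears in [AMV1, Remark 3.1], where it is applied to an epimorphism that is already given.

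**Lemma.** *Let $R\to S$ be any ring homomorphism and $X$ an $R$-module. The following are equivalent.*

- *(a) $\operatorname{Ext}^1_R(X,M)=0$ for every $S$-module $M$.*
- *(b) $\operatorname{Tor}_1^R(X,S)=0$, and $X\otimes S$ is a projective $S$-module.*

*Proof.* Choose an exact sequence $0\to K\to P\to X\to0$ with $P$ projective. It gives an exact sequence of $S$-modules
$$0\to\operatorname{Tor}_1^R(X,S)\to K\otimes S\xrightarrow{\ \varphi\ }P\otimes S\to X\otimes S\to0.$$
By adjunction, $\operatorname{Ext}^1_R(X,M)$ is the cokernel of $\operatorname{Hom}_S(\varphi,M)$. So (a) holds if and only if $\varphi$ has a left inverse; for "only if", take $M=K\otimes S$. Since $P\otimes S$ is projective, $\varphi$ has a left inverse if and only if its kernel is zero and its cokernel is projective. This is (b). ∎

## 3. Proof of Theorem A

**(2)⇒(1).** Put $e=a(1)$ and $S=\operatorname{End}_R(T_0)$, with product $st=s\circ t$.

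*Step 1: $T_0$ is a ring.* We have $\operatorname{Hom}_R(T_1,T_0)=0$ by assumption, and $\operatorname{Ext}^1_R(T_1,T_0)=0$ because $T_0\in\operatorname{Gen}T=T^\perp$ and $T_1\in\operatorname{Add}T$. By $(*)$, the additive map
$$\varepsilon\colon S\to T_0,\qquad s\mapsto s(e),$$
is bijective. Set $\lambda=\varepsilon^{-1}a$, so that $\lambda(r)$ is the unique endomorphism sending $e$ to $er$. Then $\lambda(1)=1$, and $\lambda(r)\lambda(r')$ sends $e$ to $\lambda(r)(er')=err'$. Hence $\lambda\colon R\to S$ is an injective ring homomorphism. Since $\varepsilon(s\lambda(r))=s(er)=\varepsilon(s)r$, the map $\varepsilon$ gives isomorphisms of $R$-modules
$$S\cong T_0,\qquad S/R\cong T_1.$$

*Step 2: $\lambda$ is an epimorphism and $\operatorname{Tor}_1^R(S,S)=0$.* Every $S$-module is a quotient of a free module $S^{(I)}\cong T_0^{(I)}$, so as an $R$-module it lies in $\operatorname{Gen}T=T^\perp$. Therefore every $X\in\operatorname{Add}T$ satisfies condition (a) of the Lemma.

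Taking $X=S$ gives $\operatorname{Tor}_1^R(S,S)=0$. Taking $X=S/R$ shows that $Q=(S/R)\otimes S$ is a projective $S$-module. Its dual is
$$\operatorname{Hom}_S(Q,S)\cong\operatorname{Hom}_R(S/R,S)\cong\operatorname{Hom}_R(T_1,T_0)=0.$$
So $Q$ embeds in a free $S$-module, and every coordinate of the embedding is zero. Thus $Q=0$, and $\lambda$ is an epimorphism by (F1).

*Step 3: $S\oplus S/R$ is tilting and equivalent to $T$.* This module is isomorphic to $T'=T_0\oplus T_1\in\operatorname{Add}T$. Using $(**)$ for the second inclusion, we get
$$T^\perp\subseteq T'^\perp\subseteq\operatorname{Gen}T'\subseteq\operatorname{Gen}T=T^\perp.$$
All these classes therefore coincide.

**(1)⇒(2).** Take the sequence $0\to R\to S\to S/R\to0$. By (F2), both $S$ and $S/R$ lie in $\operatorname{Add}T$. By (F1),
$$\operatorname{Hom}_R(S/R,S)\cong\operatorname{Hom}_S((S/R)\otimes S,S)=0.$$

**The final assertions.** Let $a$ be as in (2). Then $T_0\in T^\perp$, and by $(*)$ every map from $R$ to a module in $T^\perp\subseteq T_1^\perp$ factors through $a$. If $ga=a$, then $g-1$ factors through a map $T_1\to T_0$, so $g=1$. Hence $a$ is an envelope.

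For $\lambda$ as in (1), (F2) gives $\operatorname{pd}S_R\le1$. So $\operatorname{Tor}_i^R(S,S)=0$ for $i\ge2$ as well as for $i=1$. ∎

## 4. Proof of Theorem B

If $S\oplus S/R$ is tilting, then $\operatorname{pd}S_R\le1$ by (F2).

Conversely, suppose $\operatorname{pd}S_R\le1$, and put $C=S/R$. In the exact sequence
$$0=\operatorname{Tor}_1^R(S,S)\to\operatorname{Tor}_1^R(C,S)\to S\to S\otimes S,$$
multiplication is a left inverse of the last map. Hence $\operatorname{Tor}_1^R(C,S)=0$. Also $C\otimes S=0$ by (F1). By the Lemma, $S^{(I)}\in C^\perp$ for every set $I$.

Since $R$ is projective and $\operatorname{pd}S_R\le1$, we have $\operatorname{pd}C\le1$, so $C^\perp$ is closed under quotients. Therefore $\operatorname{Gen}S_R\subseteq C^\perp$. Thus equality holds in $(**)$ with $A=S$, which is the assertion. ∎

## 5. Proofs of the two standard facts

*Proof of (F1).* Write $C=\operatorname{Coker}\lambda$. Suppose $C\otimes S=0$, and let $f,g\colon S\to B$ be ring homomorphisms with $f\lambda=g\lambda$. View $B$ as a right $S$-module through $f$. Then $f-g$ is $R$-linear and vanishes on $\lambda(R)$. It thus comes from an element of $\operatorname{Hom}_R(C,B)\cong\operatorname{Hom}_S(C\otimes S,B)=0$, and so $f=g$.

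Conversely, let $\lambda$ be an epimorphism. Make $B=S\oplus(S\otimes S)$ a ring by setting $(s,x)(t,y)=(st,\,sy+xt)$. The maps
$$s\mapsto(s,0),\qquad s\mapsto(s,\ s\otimes1-1\otimes s)$$
are ring homomorphisms $S\to B$ that agree on $\lambda(R)$, so they are equal. Hence $s\otimes t=1\otimes st$ for all $s,t\in S$. The surjection $S\otimes S\to C\otimes S$ is therefore zero. ∎

*Proof of (F2).* Embed an arbitrary module $N$ in an injective module $E$. The class $T^\perp=\operatorname{Gen}T$ contains $E$, hence also $E/N$. So $\operatorname{Ext}^2_R(T,N)\cong\operatorname{Ext}^1_R(T,E/N)=0$, and $\operatorname{pd}T\le1$.

Now let $T'$ be equivalent to $T$, and put $I=\operatorname{Hom}_R(T,T')$. The canonical map $\pi\colon T^{(I)}\to T'$ is onto because $T'\in\operatorname{Gen}T'=\operatorname{Gen}T$. The map $\operatorname{Hom}_R(T,\pi)$ is onto by construction, and $\operatorname{Ext}^1_R(T,T^{(I)})=0$. Hence $\operatorname{Ker}\pi\in T^\perp=T'^\perp$, and $\pi$ splits. ∎

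## 6. Two by-products

**The perpendicular category.** The identification from which the earlier proofs start is now a consequence. In the situation of Theorem A, an $R$-module $M$ is the restriction of an $S$-module if and only if
$$\operatorname{Hom}_R(S/R,M)=0=\operatorname{Ext}^1_R(S/R,M).$$
For an $S$-module, both groups vanish by Step 2 and adjunction. Conversely, if both vanish, then $(*)$ identifies $M$, as an $R$-module, with the $S$-module $\operatorname{Hom}_R(S,M)$.

**Weaker hypotheses.** The construction of the epimorphism needs neither the injectivity of $a$ nor a bound on projective dimension. With $\operatorname{Coker}\lambda$ in place of $S/R$, Steps 1 and 2 prove the following.

> Let $A$ be an $R$-module and $e\in A$. Suppose that evaluation at $e$ is a bijection from $S=\operatorname{End}_R(A)$ to $A$, and that $\operatorname{Gen}A\subseteq(A\oplus A/eR)^\perp$. Then $\lambda(r)(e)=er$ defines a ring epimorphism $\lambda\colon R\to S$ with $S_R\cong A$ and $\operatorname{Tor}_1^R(S,S)=0$.
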